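\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TN}{T_{NS}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{Manin's conjecture for toric varieties\\ by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Batyrev and Tschinkel on rational
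points of bounded anticanonical height on smooth projective toric varieties,
split or not, over any number field. The count is reduced to Riemann sums
over adelic lattices and needs neither Fourier analysis nor complex analysis.
\end{abstract}

\tableofcontents

\section*{Introduction}

Consider a smooth projective variety $X$ over a number field $K$, and fix an
adelic metric on its canonical line bundle $\cK$. The metric determines an
anticanonical height $H:X(K)\to\R_{>0}$. For a Zariski open subset
$U\subset X$ put
\[
N(U,\cK^{-1},B)=\#\{x\in U(K): H(x)\le B\}.
\]
Manin \cite{FMT} predicted that for a Fano variety $X$ and a suitable $U$ this
number grows like $cB(\log B)^{k-1}$, with $k$ the rank of $\Pic(X)$. Peyre
\cite{Pe1} related the constant $c$ to an adelic volume of $X$.

Batyrev and Tschinkel \cite{BT1,BT2} established this asymptotic, and
determined $c$, when $U$ is an arbitrary algebraic torus $T$ and $X$ is an
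equivariant compactification of $T$. They apply the Poisson formula to the
height zeta-function, bound Hecke $L$-functions uniformly in the character,
find the leading pole by iterated residues, and conclude with a Tauberian
theorem.

We know of two other approaches to the general case. Santens \cite{San} moves
the harmonic analysis to universal torsors, where the residues are easier to
compute. Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT}, as part of a much
more general result, count points whose vector of heights lies in a translated
box. They compute adelic volumes by means of sums over ideals, and pass to
rational points by smoothing and by averages over the adelic quotient, which
involve the automorphic characters of $T$. For \emph{split} tori there are also
proofs by counting lattice points, in the tradition of Schanuel \cite{Sch}.
Salberger \cite{Sal} treats $K=\Q$ and Pieropan \cite{Pi} treats imaginary
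quadratic fields, both with $\cK^{-1}$ globally generated. Bongiorno
\cite{Bo1,Bo2} combines a count in boxes over $\Q$ with the hyperbola method.

In this paper we show that the general case follows from the simplest kind of
lattice point count, with no error term. The proof has three steps.

The first step takes place on a universal torsor $Y\to X$. Here $Y$ is open in
a vector space $V$, on which the N\'eron--Severi torus $\TN$ acts linearly, and
one has to count $\TN(K)$-orbits. In place of a fundamental domain we take a
compactly supported function $\Psi$ on $V(\A)$ whose integral along every
$\TN(\A)$-orbit in $Y(\A)$ is $1$, and on whose support the lifted height is
almost constant. The counting function is then squeezed between two integrals,
over $t\in \TN(\A)/\TN(K)$, of the sum $\sum_y\Psi(t^{-1}y)$. Units, ideal
classes, ramified places and the shape of the metric need no separate
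treatment.

The second step is to read this sum as a Riemann sum for the lattice
$t^{-1}V(K)$. After normalization it is bounded, it vanishes outside a bounded
neighbourhood of the dual effective cone, and it converges deep inside that
cone.

The third step is dominated convergence on a slice of the cone.

Section 1 describes the torsor, and Section 2 fixes heights and measures. The
three steps are carried out in Sections 3, 4 and 5. In Section 6 we combine them
and obtain the main theorem of \cite{BT2}, for every adelic metric:

\medskip
{\em Let $T$ be a torus of positive dimension over a number field $K$, and let
$X=\mathbf{P}_\Sigma$ be a smooth projective equivariant compactification of
$T$, of Picard rank $k$. For any adelic metric on $\cK$ the numbers
$N(T,\cK^{-1},B)$ are finite, and
\[
N(T,\cK^{-1},B)=\frac{\alpha(X)\beta(X)\tau_\cK(X)}{(k-1)!}\,
B(\log B)^{k-1}(1+o(1)),\qquad B\to\infty .
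\]
In this formula

$1.$ $\alpha(X)$ is the integral of $e^{-\langle[\cK^{-1}],u\rangle}$ over the
dual of the effective cone;

$2.$ $\beta(X)$ is the order of $H^1(K,\Pic(X_{\overline K}))\cong\Br(X)/\Br(K)$;

$3.$ $\tau_\cK(X)$ is the volume of the closure of $X(K)$ in $X(\A)$ for
Peyre's Tamagawa measure.}
\medskip

We do not assume that $\cK^{-1}$ is ample or globally generated. The proof in
\cite{BT2} passes through a meromorphic continuation of the height
zeta-function, which we neither use nor reprove. Besides textbook facts on
toric varieties, tori and adeles, we quote only Ono's formula for the Tamagawa
number of a torus. As in \cite{BT2} and \cite{TTT}, it serves to identify the
constant.

Several ingredients come from earlier work. The descent in Section 1 is that of
Colliot-Th\'el\`ene and Sansuc \cite{CS1,CS2}. The lifting of heights and
measures to universal torsors, and the way Ono's formula for $\TN$ produces
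$\beta(X)$, are due to Salberger \cite{Sal} and Peyre \cite{Pe2}. The closest
precedent for our set-up is \cite{San}, where orbits of a non-split $\TN$ are
already counted without a fundamental domain. The cone of Section 5 is the one in
Peyre's approach by all heights \cite{Pe3}, and an integration over its slices
also occurs in \cite{TTT}. Cut-off functions for proper actions \cite{Bou},
unfolding over idele classes \cite{Ta} and truncation of a sieve \cite{Ek} are
classical. Our contribution is the choice of the cut-off in
Proposition~\ref{cutoff}, and the observation that with it Minkowski's lemma
supplies all the estimates that the theorem requires.

\section{Toric varieties and their torsors}

We keep $K$, $T$, $X$ and $k$ as in the theorem above, and put $d=\dim T$. The
ring of adeles of $K$ is denoted by $\A$. Absolute values $|\cdot|_v$ are
normalized so that the product formula holds. For a finite place $v$, we write
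$\cO_v$ for the ring of integers of $K_v$ and $q_v$ for the order of its residue
field.

Let $E/K$ be a finite Galois extension which splits $T$, let $G$ be its Galois
group, and let $M$ be the character lattice of $T_E$. Then $X_E$ is given by a
complete regular fan $\Sigma$. The $n$ rays of $\Sigma$ correspond to the
components of $X_E\setminus T_E$, and their $G$-orbits correspond to the
components $D_1,\dots,D_r$ of $X\setminus T$. Let $K_j\subset E$ be the fixed
field of the stabilizer of a ray in the $j$-th orbit.

\begin{dfn}
Let $V$ be the $n$-dimensional affine space attached to the $K$-algebra
$K_1\times\dots\times K_r$, and let $T'\subset V$ be the torus of units:
\[
V(K)=K_1\times\dots\times K_r,\qquad T'(K)=K_1^*\times\dots\times K_r^* .
\]
We write $y=(y_1,\dots,y_r)$ and $\Nm(y)=\prod_j\Nm_{K_j/K}(y_j)$. Over $E$ the
space $V$ has coordinates $z_1,\dots,z_n$ indexed by the rays, and
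$\Nm=z_1\cdots z_n$. Let $Y\subset V$ be the open subset where the rays with
$z_i=0$ lie in a common cone of $\Sigma$. It is defined over $K$, and it
contains every point with at most one vanishing coordinate. Finally, let $\TN$
be the $K$-torus with character lattice $\Pic(X_E)$.
\end{dfn}

We recall the standard description of $X$ in these terms.

\begin{theo}[\cite{Fu,Cox,Sal}]\label{geom}
{\rm (i)} The exact sequence of $G$-lattices $0\to M\to\Z^n\to\Pic(X_E)\to0$ is
dual to an exact sequence of $K$-tori
\[
1\longrightarrow\TN\longrightarrow T'\stackrel{\pi}{\longrightarrow}T
\longrightarrow1 .
\]

{\rm (ii)} The map $\pi$ extends to a $T'$-equivariant morphism $\pi:Y\to X$,
which is a torsor under $\TN$. The divisor of $\Nm$ on $Y$ is
$\pi^*(D_1+\dots+D_r)$.

{\rm (iii)} A non-zero invariant $d$-form $\Omega$ on $T$ has divisor
$-(D_1+\dots+D_r)$ on $X$.

{\rm (iv)} The group of $K$-rational characters of $\TN$ is $\Pic(X)$, and
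$[D_j]$ is the character $t\mapsto\Nm_{K_j/K}(t_j)$. The classes $[D_j]$ span
$\Pic(X)_\R$ and generate the effective cone $\Lambda_{\rm eff}$. These classes
and their sum $[\cK^{-1}]$ are non-zero.
\end{theo}

These facts are usually stated over $E$. They pass to $K$ by Galois descent,
since all the constructions commute with $G$. For (iv) one also uses the equality
$\Pic(X)=\Pic(X_E)^G$, which holds because $X(K)\neq\emptyset$, and one averages
boundary divisors over $G$.

From now on $S$ is a finite set of places containing the archimedean ones and
those ramified in $E$. We take it so large that $X$ has a smooth projective model
over the ring of $S$-integers, and that the tori, the description of $Y$ and the
torsor $\pi$ extend over this ring. We shall enlarge $S$ a finite number of
times. For $v\notin S$, the ring $V(\cO_v)$ is the product of the rings $\cO_w$
over all places $w\mid v$ of the fields $K_1,\dots,K_r$.

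\begin{lem}\label{good}
Let $v\notin S$.

{\rm (i)} One has $\pi(Y(K_v))=X(K_v)$. For every $y\in Y(K_v)$ the set of
$t\in\TN(K_v)$ with $t^{-1}y\in Y(\cO_v)$ is a coset of $\TN(\cO_v)$.

{\rm (ii)} The set $V(\cO_v)\setminus Y(\cO_v)$ is covered by at most $n^2$ sets
$aV(\cO_v)$ with $a\in T'(K_v)$ and $|\Nm(a)|_v\le q_v^{-2}$.
\end{lem}

\begin{proof}
(i) We have $X(K_v)=X(\cO_v)$. The fibre of $\pi$ over an $\cO_v$-point is a
torsor under a torus over $\cO_v$. It has an $\cO_v$-point by Lang's theorem and
Hensel's lemma. The groups $\TN(\cO_v)$ and $\TN(K_v)$ act simply transitively on
its $\cO_v$-points and its $K_v$-points respectively.

(ii) If $y\in V(\cO_v)\setminus Y(\cO_v)$, then at least two of the $n$
coordinates of the reduction of $y$ vanish. A place $w\mid v$ of residue degree
$f$ accounts for $f$ of these coordinates. So $y$ is divisible either by a
uniformizer at one place of degree at least $2$, or by the product of
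uniformizers at two different places. This leaves at most
$n+\binom n2\le n^2$ choices for $a$.
\end{proof}

\begin{dfn}
Let $i(\TN)$ be the order of the kernel of
\[
H^1(K,\TN)\longrightarrow\prod_vH^1(K_v,\TN),
\]
which is a finite group \cite{On2}. Let $R\subset T(K)$ be a set of
representatives for $T(K)/\pi(T'(K))$. For $b\in T(K)$ put
\[
X_b=\prod_v b\,\pi(Y(K_v))\ \subset\ \prod_vX(K_v)=X(\A).
\]
We write $\overline{X(K)}$ for the closure of $X(K)$ in $X(\A)$.
\end{dfn}

\begin{prop}\label{descent}
The sets $\pi(Y(K_v))$ are compact and open, and $R$ is finite. The union of the
sets $X_b$, $b\in R$, is $\overline{X(K)}$. Each point of this union lies in
$X_b$ for exactly $i(\TN)$ elements $b\in R$.
\end{prop}

\begin{proof}
For a field $L\supset K$ and $x\in X(L)$, let $\delta_L(x)\in H^1(L,\TN)$ be the
class of the torsor $\pi^{-1}(x)$. It vanishes if and only if $x\in\pi(Y(L))$.
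Since $\pi$ is equivariant, $\delta_L(bx)=\delta_L(b)+\delta_L(x)$ for
$b\in T(L)$. On $T(L)$ the map $\delta_L$ is the connecting homomorphism of the
sequence in \ref{geom}(i). By Shapiro's lemma and Hilbert's Theorem 90 we have
$H^1(L,T')=0$, so
\begin{equation}\label{h90}
T(L)/\pi(T'(L))\cong H^1(L,\TN).
\end{equation}
Hence the fibres of $\delta_L$ on $X(L)$ are precisely the sets $b\,\pi(Y(L))$
with $b\in T(L)$.

For $L=K_v$ these fibres are open, because $\pi$ is smooth. They partition the
compact space $X(K_v)$, so they are compact and finite in number. For
$v\notin S$ there is only one, by \ref{good}(i). Thus the map
$(\delta_{K_v})_v$ has finitely many fibres on $X(\A)$, all closed, and $X_b$ is
the fibre through $b$. In particular, $X_b=X_{b'}$ if and only if
$\delta_K(b)-\delta_K(b')$ vanishes at every place. By (\ref{h90}) for $L=K$,
every member of the family $(X_b)_{b\in R}$ occurs in it exactly $i(\TN)$ times.
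So $R$ is finite.

The union of the $X_b$ is closed and contains
$X(K)=\bigcup_{b\in R}b\,\pi(Y(K))$. Conversely, $Y(K)$ is dense in
$\prod_vY(K_v)$ by weak approximation in the affine space $V$. Therefore
$b\,\pi(Y(K))$ is dense in $X_b$.
\end{proof}

\section{Heights and Tamagawa numbers}

An \emph{adelic metric} on $\cK$ is a family of continuous $v$-adic metrics
$\|\cdot\|_v$ which, for almost all $v$, are given by the integral model. We fix
such a metric, and a non-zero invariant $d$-form $\Omega$ on $T$ defined over $K$.

\begin{dfn}
For $x\in T(K_v)$ put $H_v(x)=\|\Omega(x)\|_v$. The \emph{anticanonical height}
of $x\in T(K)$ is $H(x)=\prod_vH_v(x)$.
\end{dfn}

\begin{rem}
The height in \cite{BT2} is a special case. It comes from the metric for which
$dx_1\wedge\dots\wedge dx_d$ has norm $1$ on the unit polydisc of every standard
affine chart of $X$ over $\overline{K}_v$.
\end{rem}

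We give the fields $K_v$ their usual self-dual Haar measures, so that
$\vol(\A/K)=1$. A form $\eta$ of top degree on a smooth $K$-variety then defines
a measure $|\eta|_v$ on its $K_v$-points \cite{We}. The measures
$|\eta|_v/\|\eta\|_v$, for local generators $\eta$ of $\cK$, glue to a measure
$\omega_v$ on $X(K_v)$. It equals $H_v^{-1}|\Omega|_v$ on $T(K_v)$, and the
complement of $T(K_v)$ has measure zero.

A $K$-basis of $V(K)$ gives a constant $n$-form $\eta_V$ on $V$. We put
$dy_v=|\eta_V|_v$ and $dy=\prod_v dy_v$, so that $\vol(V(\A)/V(K))=1$. The form
$\Omega'=\eta_V/\Nm$ on $T'$ is invariant. Let $\Omega_{NS}$ be the invariant
form on $\TN$ obtained by dividing $\Omega'$ by $\pi^*\Omega$.

Let $L(s)=\prod_{v\nmid\infty}L_v(s)$ be the Artin $L$-function of the
$G$-module $\Pic(X_E)$. It enters only through the usual convergence factors. Put
$\lambda_v=L_v(1)$ for finite $v$, and choose $\lambda_v>0$ for archimedean $v$
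so that
\[
\prod_{v\mid\infty}\lambda_v^{-1}=\lim_{s\to1}(s-1)^kL(s).
\]

\begin{dfn}[\cite{On1,Pe1}]
The \emph{Tamagawa measures} on $\TN(\A)$ and on $X(\A)$ are
\[
dt=\prod_v dt_v,\quad dt_v=\lambda_v|\Omega_{NS}|_v,
\qquad\mbox{and}\qquad
\omega=\prod_v\lambda_v^{-1}\omega_v .
\]
The \emph{Tamagawa number} of $X$ is $\tau_\cK(X)=\omega(\overline{X(K)})$.
\end{dfn}

Neither measure changes if finitely many Euler factors of $L(s)$ are replaced by
$1$, as is done in \cite{BT2}. For almost all $v$ the groups $\TN(\cO_v)$ and
$V(\cO_v)$ have volume $1$ \cite{On1,We}. We enlarge $S$ so that this holds for all
$v\notin S$.

\begin{dfn}
Let $du$ be the Lebesgue measure on the dual space $\Pic(X)^*_\R$ for which the
lattice dual to $\Pic(X)$ has covolume $1$. For $u\in\Pic(X)^*_\R$ put
\[
u_j=\langle[D_j],u\rangle,\qquad
\kappa(u)=\langle[\cK^{-1}],u\rangle=u_1+\dots+u_r .
\]
By \ref{geom}(iv), the dual cone $\Lambda_{\rm eff}^*$ is given by
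$u_1,\dots,u_r\ge0$. As in \cite{BT2}, we set
\[
\alpha(X)=\int_{\Lambda_{\rm eff}^*}e^{-\kappa(u)}\,du,\qquad
\beta(X)=\#H^1(G,\Pic(X_E)).
\]
\end{dfn}

A point $t\in T'(\A)$ is a tuple of ideles $t_j$ of the fields $K_j$. We write
$|t_j|$ for their idele norms and put $|t|=|t_1|\cdots|t_r|$. Multiplication by
$t$ multiplies volumes in $V(\A)$ by $|t|$. Define
\[
\ell:\TN(\A)/\TN(K)\longrightarrow\Pic(X)^*_\R,\qquad
\langle\chi,\ell(t)\rangle=\sum_v\log|\chi(t_v)|_v\quad(\chi\in\Pic(X)).
\]
By \ref{geom}(iv),
\begin{equation}\label{log}
|t_j|=e^{u_j}\quad\mbox{and}\quad|t|=e^{\kappa(u)}\qquad\mbox{for }u=\ell(t).
\end{equation}
We need the following two facts about tori, which we state for $\TN$.

\begin{theo}[Ono \cite{On1,On2}]\label{ono}
{\rm (i)} The homomorphism $\ell$ is surjective and has compact kernel. So the
image of $dt$ under $\ell$ is $\tau(\TN)\,du$ for a positive constant
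$\tau(\TN)$, which is by definition the Tamagawa number of $\TN$.

{\rm (ii)} One has $\tau(\TN)\,i(\TN)=\#H^1(G,\Pic(X_E))$.
\end{theo}

\section{A cut-off function on the torsor}

We first count the points of the subgroup $\pi(T'(K))$ of $T(K)$. Put
\[
N_1(B)=\#\{x\in\pi(T'(K)):H(x)\le B\}.
\]

\begin{lem}\label{lift}
The function $h_v(y)=|\Nm(y)|_v\,H_v(\pi(y))$ on $T'(K_v)$ extends to a positive
continuous function on $Y(K_v)$ with the following properties.

{\rm (i)} $h_v(ty)=|\Nm(t)|_v\,h_v(y)$ for $t\in\TN(K_v)$.

{\rm (ii)} After enlarging $S$, one has $h_v=1$ on $Y(\cO_v)$ for all $v\notin S$.

{\rm (iii)} For every Borel function $f\ge0$ on $Y(K_v)$,
\[
\int_{Y(K_v)}\frac{f(y)}{h_v(y)}\,dy_v=
\lambda_v^{-1}\int_{\pi(Y(K_v))}
\Big(\int_{\TN(K_v)}f(t^{-1}y)\,dt_v\Big)\,\omega_v ,
\]
where the inner integral is regarded as a function of $\pi(y)$.
\end{lem}

\begin{proof}
By \ref{geom}(ii) and (iii), the section $\Nm\cdot\,\pi^*\Omega$ of the line
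bundle $\pi^*\cK$ has neither zeros nor poles on $Y$, and $h_v$ is its norm. This
gives the extension, and (i) is clear from the definition. For $S$ large, the same
section trivializes $\pi^*\cK$ on the integral model, and the metrics outside $S$
come from the model. This gives (ii).

In (iii) we may replace $Y$ by $T'=\pi^{-1}(T)$, since this removes only sets of
measure zero. On $T'(K_v)$ we have
$h_v^{-1}dy_v=(H_v\circ\pi)^{-1}|\Omega'|_v$. By the choice of $\Omega_{NS}$, the
formula is then Fubini's theorem for the submersion $\pi:T'(K_v)\to T(K_v)$.
\end{proof}

By (ii), the product $h=\prod_vh_v$ is defined on $Y(\A)$, the restricted product
of the $Y(K_v)$ with respect to the $Y(\cO_v)$. The product formula and (i) give
\begin{equation}\label{height}
H(\pi(y))=h(y)=|t|\,h(t^{-1}y)\qquad(y\in T'(K),\ t\in\TN(\A)).
\end{equation}
Below, a subscript $S$ indicates the product over the places in $S$. For instance,
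$Y_S=\prod_{v\in S}Y(K_v)$ is open in $V_S=\prod_{v\in S}V(K_v)$.

\begin{prop}\label{cutoff}
Let $\e>0$. There is a continuous function $\Psi_S\ge0$ on $V_S$, with compact
support contained in $Y_S$, such that the function
\[
\Psi=\Psi_S\cdot\prod_{v\notin S}\one_{Y(\cO_v)}
\]
on $V(\A)$ has the following properties.

{\rm (i)} $\int_{\TN(\A)}\Psi(t^{-1}y)\,dt=1$ for all $y\in Y(\A)$.

{\rm (ii)} $1\le h(y)\le1+\e$ whenever $\Psi(y)\ne0$.

{\rm (iii)} $0<\omega(X_1)\le\int_{V(\A)}\Psi\,dy\le(1+\e)\,\omega(X_1)$.
\end{prop}

\begin{proof}
The character $\Nm$ of $\TN$ is non-trivial by \ref{geom}(iv). Hence, for
archimedean $v$, the map $t\mapsto|\Nm(t)|_v$ sends $\TN(K_v)$ onto $\R_{>0}$. By
\ref{lift}(i), the open set
\[
W=\{y\in Y_S:1<h_S(y)<1+\e\}
\]
therefore meets every orbit of $(\TN)_S$. These orbits are the fibres of the open
map $\pi:Y_S\to\pi(Y_S)$, whose image is compact by \ref{descent}. So finitely
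many open sets with compact closure in $W$ together meet every orbit. Choose a
continuous function $f\ge0$, with compact support in $W$, which is positive on
these sets. Then
\[
F(y)=\int_{(\TN)_S}f(t^{-1}y)\,dt_S
\]
is a positive invariant function on $Y_S$. It is finite and continuous because the
action is proper: $\TN\times Y\cong Y\times_XY$ is closed in $Y\times Y$. Put
$\Psi_S=f/F$, extended by zero to $V_S$.

The integral of $\Psi_S$ along each orbit in $Y_S$ is $1$ by construction. For
$v\notin S$ the integral of $\one_{Y(\cO_v)}$ along each orbit in $Y(K_v)$ is $1$
by \ref{good}(i). This proves (i). Property (ii) follows from the choice of $W$ and
\ref{lift}(ii).

Now apply \ref{lift}(iii), jointly at the places of $S$ and separately at each
$v\notin S$. We get
\[
\int_{V_S}\frac{\Psi_S}{h_S}\,dy_S=
\prod_{v\in S}\lambda_v^{-1}\omega_v(\pi(Y(K_v))),\qquad
\vol(Y(\cO_v))=\lambda_v^{-1}\omega_v(X(K_v)).
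\]
All these factors are positive, and $\vol(Y(\cO_v))=1+O(q_v^{-2})$ by
\ref{good}(ii). Taking the product, we find $\int\Psi h^{-1}dy=\omega(X_1)>0$.
Together with (ii) this proves (iii).
\end{proof}

\begin{dfn}
For a Borel function $\Phi\ge0$ on $V(\A)$ and $t\in T'(\A)$ put
\[
\theta_\Phi(t)=\frac1{|t|}\sum_{y\in T'(K)}\Phi(t^{-1}y).
\]
This function is invariant under $T'(K)$. We write $\theta_C$ when $\Phi$ is the
indicator function of a set $C$.
\end{dfn}

\begin{coro}\label{squeeze}
For $\e$ and $\Psi$ as above, put
\[
I(B)=\int_{\{t\in\TN(\A)/\TN(K)\,:\ |t|\le B\}}|t|\,\theta_\Psi(t)\,dt .
\]
Then $I(B/(1+\e))\le N_1(B)\le I(B)$.
\end{coro}

\begin{proof}
We have $\pi(T'(K))=T'(K)/\TN(K)$. Write the contribution $1$ of each point as the
integral in \ref{cutoff}(i), and unfold. All terms are non-negative, so
\[
N_1(B)=\int_{\TN(\A)/\TN(K)}\
\sum_{y\in T'(K),\ H(\pi(y))\le B}\Psi(t^{-1}y)\,dt .
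\]
If $\Psi(t^{-1}y)\ne0$, then $|t|\le H(\pi(y))\le(1+\e)|t|$ by (\ref{height}) and
\ref{cutoff}(ii). Hence the inner sum equals $|t|\theta_\Psi(t)$ for
$|t|\le B/(1+\e)$ and vanishes for $|t|>B$. It never exceeds $|t|\theta_\Psi(t)$.
\end{proof}

\section{Lattice points in adelic spaces}

Let $L$ be a number field with ring of adeles $\A_L$. For an idele $a$ of $L$
consider the box
\[
\Pi(a)=\{x\in\A_L:|x_w|_w\le|a_w|_w\mbox{ for all places }w\}.
\]
The boxes form a basis of neighbourhoods of $0$, and every compact set lies in a
box. Minkowski's lemma \cite[\S\S14--15]{Ca} says that $\Pi(a)$ contains an element
of $L^*$ as soon as $|a|$ exceeds a constant depending only on $L$. The next
argument is the one used there to prove strong approximation.

\begin{lem}\label{fine}
Let $U$ be a neighbourhood of $0$ in $\A_L$. For every idele $t$ of sufficiently
large norm, the lattice $t^{-1}L$ has a Borel fundamental domain contained in $U$.
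\end{lem}

\begin{proof}
Let $P$ be a relatively compact Borel fundamental domain for $L$. Choose $a$ with
$\Pi(a)\cdot P\subset U$. If $|t|$ is large, then $\Pi(ta)$ contains some
$\gamma\in L^*$. The set $t^{-1}\gamma P$ is a fundamental domain for
$t^{-1}\gamma L=t^{-1}L$, and it lies in $\Pi(a)\cdot P$.
\end{proof}

For $t\in T'(\A)$, we write $t\to\infty$ to mean that $\min_j|t_j|\to\infty$.

\begin{lem}\label{riemann}
{\rm (i)} Let $C\subset V(\A)$ be compact. Then $\theta_C$ is bounded on the whole
of $T'(\A)$, and there is a $c\ge0$ such that $\theta_C(t)=0$ whenever
$\min_j|t_j|<e^{-c}$.

{\rm (ii)} Let $\Phi\ge0$ be continuous with compact support on $V(\A)$. Then
$\theta_\Phi(t)\to\int\Phi\,dy$ as $t\to\infty$.
\end{lem}

\begin{proof}
(i) We may assume that $C$ is a product of boxes. Then $\theta_C$ is a product
over $j$, so it is enough to treat one field $L=K_j$ and $C=\Pi(a)$. If $y\in L^*$
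and $t^{-1}y\in C$, then $|t|\ge|a|^{-1}$ by the product formula. This proves the
vanishing.

Fix a compact neighbourhood $U$ of $0$. Fix also an idele $t_0$ of norm so large
that \ref{fine} applies to $t_0t$ whenever $|t|\ge|a|^{-1}$. For all such $t$ the
lattice $t^{-1}L$ has a fundamental domain inside $t_0U$. Its volume is
$|t|^{-1}$, if we normalize by $\vol(\A_L/L)=1$. Its translates by the points of
$t^{-1}L\cap C$ are disjoint and lie in $C+t_0U$. Hence
$\theta_C(t)\le\vol(C+t_0U)$.

(ii) Let $U$ be a compact neighbourhood of $0$ in $V(\A)$. Apply \ref{fine} to each
$K_j$. If all $|t_j|$ are large, we get a fundamental domain for $t^{-1}V(K)$ inside
$U$, and its volume is $|t|^{-1}$. On each translate of this domain, compare $\Phi$
with its value at the corresponding lattice point. This gives
\[
\Big|\frac1{|t|}\sum_{y\in V(K)}\Phi(t^{-1}y)-\int\Phi\,dy\Big|
\le\vol(\supp\Phi-U+U)\sup_{x-x'\in U}|\Phi(x)-\Phi(x')| .
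\]
By uniform continuity, the right side tends to $0$ as $U$ shrinks. It remains to
remove the points $y\notin T'(K)$. Let $J\subset\{1,\dots,r\}$ be non-empty. By (i)
for the fields $K_j$ with $j\notin J$, the points with $\{j:y_j=0\}=J$ contribute
\[
O\Big(|t|^{-1}\prod_{j\notin J}|t_j|\Big)=O\Big(\prod_{j\in J}|t_j|^{-1}\Big)
\]
to the normalized sum, and this tends to $0$.
\end{proof}

The function $\Psi$ is not continuous on $V(\A)$, since it imposes a congruence
condition at every place outside $S$. The bound in \ref{riemann}(i), being valid for
all $t$, lets us drop almost all of these conditions.

\begin{prop}\label{sieve}
Let $\Psi$ be as in {\rm\ref{cutoff}}. Then $\theta_\Psi$ is bounded, it vanishes for
$\min_j|t_j|<e^{-c}$ with some $c\ge0$, and $\theta_\Psi(t)\to\int\Psi\,dy$ as
$t\to\infty$.
\end{prop}

\begin{proof}
Put $m=\max\Psi_S$ and $C=\supp\Psi_S\times\prod_{v\notin S}V(\cO_v)$. Since
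$\Psi\le m\one_C$, the first two claims follow from \ref{riemann}(i).

For $Q>0$, let $\Phi_Q$ be obtained from $\Psi$ by replacing $\one_{Y(\cO_v)}$ with
$\one_{V(\cO_v)}$ at all $v\notin S$ with $q_v>Q$. Each $Y(\cO_v)$ is compact and
open, so $\Phi_Q$ is continuous with compact support. As $Q\to\infty$, the functions
$\Phi_Q$ decrease pointwise to $\Psi$, and hence $\int\Phi_Q\,dy\to\int\Psi\,dy$. By
\ref{good}(ii),
\[
0\le\Phi_Q-\Psi\le m\sum_{v\notin S,\ q_v>Q}\ \sum_a\one_{aC},
\]
where, for each $v$, the element $a$ runs over at most $n^2$ points of
$T'(K_v)\subset T'(\A)$ with $|a|\le q_v^{-2}$. Now
$\theta_{aC}(t)=|a|\,\theta_C(at)$. Therefore, for all $t$,
\[
0\le\theta_{\Phi_Q}(t)-\theta_\Psi(t)\le
m\,n^2\,(\sup\theta_C)\sum_{q_v>Q}q_v^{-2}.
\]
The right side does not depend on $t$ and tends to $0$ as $Q\to\infty$. Let
$t\to\infty$, using \ref{riemann}(ii) for $\Phi_Q$, and then let $Q\to\infty$.
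\end{proof}

\section{Integrals over the dual effective cone}

\begin{lem}\label{cone}
Let $g$ be a bounded measurable function on $\Pic(X)^*_\R$, and let $c\ge0$. Suppose
that $g(u)=0$ for $\min_ju_j<-c$, and that $g(u)\to g_\infty$ as
$\min_ju_j\to\infty$. Then the following integral is finite for all $B$, and as
$B\to\infty$,
\[
\int_{\kappa(u)\le\log B}e^{\kappa(u)}g(u)\,du=
\Big(\frac{\alpha(X)\,g_\infty}{(k-1)!}+o(1)\Big)B(\log B)^{k-1}.
\]
\end{lem}

\begin{proof}
Since the $[D_j]$ span $\Pic(X)_\R$, the set
$\{u:\min_ju_j\ge-c,\ \kappa(u)\le\rho\}$ is compact for every $\rho$. So the
integral is finite, and the region $\kappa(u)\le1$ contributes $O(1)$.

On the half-space $\kappa>0$ write $u=\rho w$ with $\rho>0$ and $\kappa(w)=1$. Then
$du=\rho^{k-1}d\rho\,dw$, where $dw$ is a Lebesgue measure on the hyperplane
$\kappa=1$ (a point mass if $k=1$). Let $\Delta$ be the intersection of this
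hyperplane with $\Lambda^*_{\rm eff}$. We have
\[
\alpha(X)=\vol(\Delta)\int_0^\infty e^{-\rho}\rho^{k-1}d\rho=(k-1)!\,\vol(\Delta).
\]
The integral in the statement equals
\[
\int_1^{\log B}e^\rho\rho^{k-1}J(\rho)\,d\rho+O(1),\qquad
J(\rho)=\int_{\kappa(w)=1}g(\rho w)\,dw .
\]
For $\rho\ge1$ the functions $w\mapsto g(\rho w)$ are uniformly bounded, and they
vanish outside the compact part of the hyperplane where $\min_jw_j\ge-c$. If no $w_j$
is zero, then $g(\rho w)\to g_\infty\one_\Delta(w)$ as $\rho\to\infty$. This covers
almost all $w$, because every $[D_j]$ is non-zero. By dominated convergence,
$J(\rho)\to g_\infty\vol(\Delta)$. The lemma follows, since
$\int_1^{\log B}e^\rho\rho^{k-1}d\rho\sim B(\log B)^{k-1}$.
\end{proof}

\section{Main theorem}

\begin{prop}\label{coset}
For every $b\in T(K)$, the number $N_b(B)$ of points $x\in b\,\pi(T'(K))$ with
$H(x)\le B$ is finite, and
\[
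\lim_{B\to\infty}\frac{N_b(B)}{B(\log B)^{k-1}}=
\frac{\alpha(X)\,\tau(\TN)\,\omega(X_b)}{(k-1)!}>0 .
\]
\end{prop}

\begin{proof}
Translation by $b$ is an automorphism of $X$ which preserves $\Omega$. Pulling back
the metric along it gives another adelic metric. Its height is $x\mapsto H(bx)$, and
its Tamagawa measure gives $X_1$ the volume $\omega(X_b)$. Since our metric was
arbitrary, we may assume that $b=1$. Denote the asserted limit by $\Theta_1$. It is
positive by \ref{cutoff}(iii).

Fix $\e>0$, and take $\Psi$ and $I(B)$ as in \ref{cutoff} and \ref{squeeze}. By
\ref{ono}(i), each fibre $\ell^{-1}(u)$ is a coset of a compact group. Let $g(u)$ be
the mean value of $\theta_\Psi$ on this fibre. By (\ref{log}),
\[
I(B)=\tau(\TN)\int_{\kappa(u)\le\log B}e^{\kappa(u)}g(u)\,du .
\]
By (\ref{log}) and \ref{sieve}, the function $g$ satisfies the hypotheses of
\ref{cone} with $g_\infty=\int\Psi\,dy$. Hence $I(B)$ is finite, and
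\[
\lim_{B\to\infty}\frac{I(B)}{B(\log B)^{k-1}}=
\frac{\alpha(X)\,\tau(\TN)}{(k-1)!}\int_{V(\A)}\Psi\,dy .
\]
By \ref{cutoff}(iii), this limit lies between $\Theta_1$ and $(1+\e)\Theta_1$. Now
\ref{squeeze} shows that $N_1(B)$ is finite and that
\[
\frac{\Theta_1}{1+\e}\le\liminf_{B\to\infty}\frac{N_1(B)}{B(\log B)^{k-1}}
\le\limsup_{B\to\infty}\frac{N_1(B)}{B(\log B)^{k-1}}\le(1+\e)\,\Theta_1 .
\]
Neither $N_1(B)$ nor $\Theta_1$ depends on $\e$, so we may let $\e\to0$.
\end{proof}

\begin{theo}
Let $X$ be a smooth projective equivariant compactification of a torus $T$ of positive
dimension over a number field $K$, and let $k$ be the rank of $\Pic(X)$. For every
adelic metric on $\cK$, the number $N(T,\cK^{-1},B)$ is finite for all $B$, and
\[
N(T,\cK^{-1},B)=\frac{\alpha(X)\beta(X)\tau_\cK(X)}{(k-1)!}\,
B(\log B)^{k-1}(1+o(1)),\qquad B\to\infty .
\]
\end{theo}

\begin{proof}
We have $N(T,\cK^{-1},B)=\sum_{b\in R}N_b(B)$, and $R$ is finite by \ref{descent}.
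Apply \ref{coset} to each term. By \ref{descent} and \ref{ono}(ii),
\[
\tau(\TN)\sum_{b\in R}\omega(X_b)
=\tau(\TN)\,i(\TN)\,\omega(\overline{X(K)})
=\beta(X)\,\tau_\cK(X).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT1} V.~V. Batyrev and Yu. Tschinkel, {\em Rational points of bounded height
on compactifications of anisotropic tori}, Internat. Math. Res. Notices (1995),
no.~12, 591--635.

\bibitem{BT2} V.~V. Batyrev and Yu. Tschinkel, {\em Manin's conjecture for toric
varieties}, J. Algebraic Geom. {\bf 7} (1998), 15--53.

\bibitem{Bo1} N. Bongiorno, {\em Multi-height analysis of rational points of toric
varieties}, arXiv:2412.04226.

\bibitem{Bo2} N. Bongiorno, {\em The multi-height distribution implies the
Batyrev--Manin principle}, arXiv:2603.13938.

\bibitem{Bou} N. Bourbaki, {\em Int\'egration}, Chapitre VII, Hermann, Paris, 1963.

\bibitem{Ca} J.~W.~S. Cassels, {\em Global fields}, in: Algebraic Number Theory
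(J.~W.~S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 42--84.

\bibitem{CS1} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, {\em La $R$-\'equivalence
sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 10} (1977), 175--229.

\bibitem{CS2} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, {\em La descente sur les
vari\'et\'es rationnelles, II}, Duke Math. J. {\bf 54} (1987), 375--492.

\bibitem{Cox} D.~A. Cox, {\em The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. {\bf 4} (1995), 17--50.

\bibitem{Ek} T. Ekedahl, {\em An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. {\bf 40} (1991), 53--59.

\bibitem{FMT} J. Franke, Yu.~I. Manin and Yu. Tschinkel, {\em Rational points of
bounded height on Fano varieties}, Invent. Math. {\bf 95} (1989), 421--435.

\bibitem{Fu} W. Fulton, {\em Introduction to Toric Varieties}, Ann. of Math. Studies
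{\bf 131}, Princeton University Press, 1993.

\bibitem{On1} T. Ono, {\em Arithmetic of algebraic tori}, Ann. of Math. (2) {\bf 74}
(1961), 101--139.

\bibitem{On2} T. Ono, {\em On the Tamagawa number of algebraic tori}, Ann. of Math.
(2) {\bf 78} (1963), 47--73.

\bibitem{Pe1} E. Peyre, {\em Hauteurs et mesures de Tamagawa sur les vari\'et\'es de
Fano}, Duke Math. J. {\bf 79} (1995), 101--218.

\bibitem{Pe2} E. Peyre, {\em Terme principal de la fonction z\^eta des hauteurs et
torseurs universels}, Ast\'erisque {\bf 251} (1998), 259--298.

\bibitem{Pe3} E. Peyre, {\em Beyond heights: slopes and distribution of rational
points}, in: Arakelov Geometry and Diophantine Applications, Lecture Notes in Math.
{\bf 2276}, Springer, 2021.

\bibitem{Pi} M. Pieropan, {\em Imaginary quadratic points on toric varieties via
universal torsors}, Manuscripta Math. {\bf 150} (2016), 415--439.

\bibitem{Sal} P. Salberger, {\em Tamagawa measures on universal torsors and points of
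bounded height on Fano varieties}, Ast\'erisque {\bf 251} (1998), 91--258.

\bibitem{San} T. Santens, {\em Manin's conjecture for integral points on toric
varieties}, arXiv:2312.13914.

\bibitem{Sch} S.~H. Schanuel, {\em Heights in number fields}, Bull. Soc. Math. France
{\bf 107} (1979), 433--449.

\bibitem{TTT} R. Takloo-Bighash, S. Tanimoto and Yu. Tschinkel, {\em Manin's
conjecture for equivariant compactifications of algebraic groups and homogeneous
spaces}, arXiv:2612.37749.

\bibitem{Ta} J.~T. Tate, {\em Fourier analysis in number fields and Hecke's
zeta-functions}, in: Algebraic Number Theory (J.~W.~S. Cassels and A. Fr\"ohlich,
eds.), Academic Press, 1967, 305--347.

\bibitem{We} A. Weil, {\em Adeles and Algebraic Groups}, Progress in Math. {\bf 23},
Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
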